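\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nn}{\mathfrak{n}}

\begin{document}
\title{On the spectral gaps of functions of free variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54 Secondary: 46L80, 47A10}

\begin{abstract}
We prove that a selfadjoint polynomial in freely independent random variables has finitely many spectral gaps if each of the variables does. The distributions are otherwise arbitrary and may have unbounded support. For bounded variables we also find the rate at which the number of gaps can grow, and this rate is arithmetic. Let $\rho+1$ be the dimension over $\mathbb{Q}$ of the span of the masses that the distributions give to the components of their supports. The spectrum of a selfadjoint $n\times n$ rational function with a linearization of size $N$ has at most $CnN^{\rho}$ components, and under mild hypotheses $nN^{\rho-o(1)}$ components do occur. The method also answers a question of Belinschi, Bercovici, and Ho about free multiplicative convolution on the unit circle.
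\end{abstract}

\maketitle

\section{Introduction}

Let $x_1,\dots,x_k$ be freely independent selfadjoint or unitary random variables, and assume that the support of the distribution $\mu_j$ of $x_j$ has $n_j<+\infty$ connected components. Form a selfadjoint polynomial $T$ in these variables, possibly with matrix coefficients. Is the number $\nn(T)$ of connected components of the spectrum of $T$ finite, and how large can it be? The spectrum is the support of the distribution of $T$, so $\nn(T)$ counts the bands in the limiting eigenvalue distribution of the corresponding random matrix model.

For $T=x_1+x_2$ and densities of Jacobi type, Bao, Erd\H{o}s, and Schnelli \cite{BES} treated the case $n_1=n_2=1$, and Moreillon and Schnelli \cite{MS} proved that $\nn(T)<2n_1n_2$. Ji \cite{Ji} obtained connectedness for free multiplicative convolution on $\mathbb{R}_+$. Belinschi, Bercovici, and Ho \cite{BBH} removed the hypotheses on the densities from these results, and they left open the problem of finding any estimate for free multiplicative convolution on the unit circle $\mathbb{T}$.

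For general $T$, the main source of information has been $K$-theory. The \emph{label} of a gap is the trace of the spectral projection below it. For bounded variables, the work of Germain \cite{Ger}, which extends that of Pimsner and Voiculescu \cite{PV}, shows that all labels lie in the group generated by the masses of the components of the supports. If these masses are rational, the group is discrete and $\nn(T)$ is finite. Results of this kind, with various proofs, appear in \cite{AEK,BBGSS,HST,SS,Sun}. Finiteness also holds when the Cauchy transforms of the $\mu_j$ are algebraic \cite{And,SS}. If one mass is irrational, however, the group is dense in $\mathbb{R}$ and gives no bound. Reduced free products can then have projections of arbitrarily small trace \cite{ABH,DR}, as do the irrational rotation algebras, where polynomials with Cantor spectrum exist.

We show that $\nn(T)$ is always finite, and we determine its rate of growth. Set $r=\sum_j(n_j-1)$, and let $\rho+1$ be the dimension over $\mathbb{Q}$ of the span of the masses, so that $0\le\rho\le r$. Let $T$ be a selfadjoint $n\times n$ polynomial or rational function in bounded variables that has a linearization of size $N$. Theorem \ref{thm:upper} states that
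\begin{equation}\label{eq:intro1}
\nn(T)\le n(2N+1)^{r}\quad\text{and}\quad\nn(T)\le CnN^{\rho},
\end{equation}
where $C$ depends only on the masses. Now assume that two of the distributions have no atoms. Assume also that the masses satisfy a Diophantine condition, which holds for almost every choice of masses, or else that each support is connected or finite. Theorem \ref{thm:lower} then produces, for all large $N$ and all $n\le N/4$, an operator $T$ as above with
\begin{equation}\label{eq:intro2}
\nn(T)\ge nN^{\rho}e^{-C\sqrt{\log N}}.
\end{equation}
Thus both exponents in (\ref{eq:intro1}) are optimal. Likewise, the largest number of bands of an $N\times N$ linear pencil is $N^{\rho+1+o(1)}$. For two semicircular variables and a projection of trace $\alpha$, for instance, this number is of order $N$ if $\alpha$ is rational, and it is $N^{2+o(1)}$ if $\alpha$ is irrational.

The upper bound uses a Fredholm module of the kind introduced for free groups in \cite{PV,Con,JV} and adapted to free products in \cite{Ger,Sch,SS}. The additional point is that the coefficients of a label are spectral shifts caused by perturbations of rank at most $N$. They are therefore bounded by $N$, however narrow the gap may be. For the lower bound we build projections of prescribed trace from short rational expressions, and we stack them into a Rokhlin tower.

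Section \ref{sec:size} defines the size of a rational operator. The index formula is proved in Section \ref{sec:index}, and (\ref{eq:intro1}) is deduced in Section \ref{sec:gaps}. Sections \ref{sec:proj} and \ref{sec:many} contain the proof of (\ref{eq:intro2}). Finiteness for polynomials in unbounded variables is established in Section \ref{sec:unbounded}, and the question on $\mathbb{T}$ is answered in Section \ref{sec:circle}.

\section{Rational operators and their size}\label{sec:size}

Throughout, $(\cM,\tau)$ is a von Neumann algebra with a faithful normal tracial state, generated by free variables $x_1,\dots,x_k$, $k\ge2$. Except in Section \ref{sec:unbounded}, each $x_j$ is bounded and is either selfadjoint or unitary, and $\cA$ denotes the unital $C^*$-algebra that they generate. The support $X_j$ of $\mu_j$ has components $X_{j,1},\dots,X_{j,n_j}$, and the \emph{masses} are the numbers $m_{j,i}=\mu_j(X_{j,i})$. We write $\tau_n=\Tr\otimes\tau$ for the trace on $M_n(\cM)$ with $\tau_n(1)=n$.

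A \emph{pencil} of dimension $N$ is an operator
\[
\Lambda=b_0\otimes1+\sum_{j=1}^k(b_j\otimes x_j+b_j'\otimes x_j^*),\qquad b_j,b_j'\in M_N(\mathbb{C}).
\]
A matrix $a$ over $\cA$ is \emph{rational} if $a=F\Lambda^{-1}G$, where $F$ and $G$ are scalar matrices and $\Lambda$ is a boundedly invertible pencil. The least possible dimension of $\Lambda$ is denoted $\size(a)$. The following rules are standard in the theory of linearizations; see \cite{HMS}.

\begin{lem}\label{lem:size}
Let $a$ and $a'$ be rational matrices of compatible shapes.
\begin{enumerate}
\item Both $a+a'$ and $aa'$ have size at most $\size(a)+\size(a')$.
\item Taking adjoints and multiplying by scalar matrices do not increase the size.
\item If $a$ is $n\times n$ and invertible, then $\size(a^{-1})\le\size(a)+n$.
\item A scalar $n\times n$ matrix has size at most $n$, and a pencil of dimension $n$ has size at most $2n$.
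\end{enumerate}
\end{lem}

\begin{proof}
Write $a=F\Lambda^{-1}G$ and $a'=F'\Lambda'^{-1}G'$. For the sum use $\Lambda\oplus\Lambda'$. For the product, the inverse, and a pencil $\Theta$, use respectively the invertible pencils
\[
\begin{pmatrix}\Lambda&-GF'\\0&\Lambda'\end{pmatrix},\qquad
\begin{pmatrix}\Lambda&G\\F&0\end{pmatrix},\qquad
\begin{pmatrix}1&-\Theta\\0&1\end{pmatrix}.
\]
Their inverses have corners $\Lambda^{-1}GF'\Lambda'^{-1}$, $-a^{-1}$, and $\Theta$. The remaining assertions are clear.
\end{proof}

In particular, an $n\times n$ polynomial with $M$ monomials of degree at most $d$, $d\ge1$, has size at most $2ndM$.

\section{An index formula}\label{sec:index}

We need one fact about pairs of projections \cite{ASS}. If $E$ and $E'$ are orthogonal projections and $E-E'$ is of trace class, then
\begin{equation}\label{eq:ASS}
\Tr(E-E')=\dim(\ran E\cap\ker E')-\dim(\ker E\cap\ran E').
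\end{equation}
This trace is therefore an integer, and it vanishes if $\|E-E'\|<1$.

Let $\cM$ act by left multiplication on $\cH=L^2(\cM,\tau)$. Let $\Omega\in\cH$ be the vector $1$, and let $P_\Omega$ be the projection onto $\mathbb{C}\Omega$. Freeness gives
\[
\cH=\mathbb{C}\Omega\oplus\cH_1\oplus\dots\oplus\cH_k,
\]
where $\cH_i$ is the closed span of the alternating products of centered elements whose \emph{last} factor lies in $W^*(x_i)$. The operator $x_i$ is reduced by $\mathbb{C}\Omega\oplus\cH_i$ and by each $\cH_l$ with $l\ne i$.

Set $\cK_j=\cH\ominus\cH_j$. The map $\zeta\otimes f\mapsto\zeta f(x_j)$ identifies $\cK_j\otimes L^2(\mu_j)$ with $\cH$. Left multiplications commute with right multiplications, so every $a\in M_n(\cM)$ is a direct integral of operators $\pi_{j,s}(a)$ on $\mathbb{C}^n\otimes\cK_j$, $s\in X_j$, which we call its fibers. They satisfy
\begin{equation}\label{eq:mean}
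\int\langle\pi_{j,s}(a)\zeta,\zeta\rangle\,d\mu_j(s)=\langle a\zeta,\zeta\rangle,\qquad\zeta\in\mathbb{C}^n\otimes\cK_j.
\end{equation}
On the generators we have
\begin{equation}\label{eq:fibers}
\pi_{j,s}(x_i)=x_i|\cK_j\quad(i\ne j),\qquad
\pi_{j,s}(x_j)=s\oplus x_j|(\cK_j\ominus\mathbb{C}\Omega).
\end{equation}
If $a$ is a $*$-polynomial, then $s\mapsto\pi_{j,s}(a)$ is norm continuous, and so $\|a\|=\max_{s\in X_j}\|\pi_{j,s}(a)\|$. Hence $\pi_{j,s}$ extends to a unital representation of $M_n(\cA)$ for \emph{every} $s\in X_j$, and $s\mapsto\pi_{j,s}(a)$ is norm continuous for every $a\in M_n(\cA)$.

The space $\cK=\cK_1\oplus\dots\oplus\cK_k$ consists of $k$ copies of $\mathbb{C}\Omega$ and $k-1$ copies of each $\cH_i$. Matching these copies, we identify $\cK$ with $\mathbb{C}\Omega\oplus\cH^{k-1}$. For $s=(s_1,\dots,s_k)$ we define operators on $\mathbb{C}^n\otimes\cK$ by
\[
\pi_s^+(a)=\bigoplus_{j=1}^k\pi_{j,s_j}(a),\qquad
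\pi^-(a)=0\oplus a^{\oplus(k-1)},\qquad
\Delta_s(a)=\pi_s^+(a)-\pi^-(a).
\]
The operator $\Delta_s(1)$ has rank $n$, and direct calculation gives
\begin{equation}\label{eq:rules}
\begin{split}
\Delta_s(aa')&=\pi_s^+(a)\Delta_s(a')+\Delta_s(a)\pi^-(a'),\\
\Delta_s(a^{-1})&=\pi_s^+(a^{-1})\bigl[\Delta_s(1)-\Delta_s(a)\pi^-(a^{-1})\bigr].
\end{split}
\end{equation}

Call a normal operator $T\in M_n(\cM)$ \emph{tame} if there are Borel sets $Y_j\subset X_j$ of full measure, and a choice of the fibers $\pi_{j,s}(T)$ for $s\in Y_j$, with two properties. First, each fiber is normal, with spectrum contained in $\sigma(T)$. Second, $\rank\Delta_s(T)$ is bounded on $Y_1\times\dots\times Y_k$. For $g\in C(\sigma(T))$ we then take $g(\pi_{j,s}(T))$ as the fibers of $g(T)$.

\begin{lem}\label{lem:tame}
A normal rational operator $T$ is tame, with $Y_j=X_j$. Moreover,
\[
\rank(\pi_{j,s}(T)-\pi_{j,s'}(T))\le\size(T),\qquad s,s'\in X_j.
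\]
\end{lem}

\begin{proof}
By (\ref{eq:fibers}), the operators $\pi_s^+(x_i)$ and $\pi^-(x_i)$ have the same compression to the orthogonal complement of the $k$ copies of $\Omega$. Thus $\rank\Delta_s(x_i)\le2k$. The rank of $\Delta_s(\Lambda)$ is then bounded for every pencil $\Lambda$, and (\ref{eq:rules}) gives the same for $T=F\Lambda^{-1}G$.

By (\ref{eq:fibers}) again, $\pi_{j,s}(\Lambda)-\pi_{j,s'}(\Lambda)$ has the form $b\otimes P_\Omega$, so its rank is at most the dimension of $\Lambda$. The identity $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$ gives the last assertion.
\end{proof}

\begin{prop}\label{prop:index}
Let $T\in M_n(\cM)$ be tame, and let $e$ be its spectral projection for a relatively open and closed subset of $\sigma(T)$. Fix $s_j^0\in Y_j$ for each $j$. Then
\[
f_j(s)=\Tr\bigl(\pi_{j,s}(e)-\pi_{j,s_j^0}(e)\bigr),\qquad s\in Y_j,
\]
is a well-defined, bounded, integer-valued function, and
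\begin{equation}\label{eq:index}
\tau_n(e)\equiv\sum_{j=1}^k\int f_j\,d\mu_j\pmod{\mathbb{Z}}.
\end{equation}
The function $f_j$ is constant on every connected subset of $Y_j$ on which $\pi_{j,s}(T)$ is norm continuous.
\end{prop}

\begin{proof}
Write $e$ as a contour integral of $(z-T)^{-1}$. By (\ref{eq:rules}), the operators $\Delta_s((z-T)^{-1})$ have uniformly bounded rank and norm along the contour. Therefore $\Delta_s(e)$ is of trace class, with trace norm bounded in $s$. By (\ref{eq:ASS}), $\xi(s)=\Tr\Delta_s(e)$ is an integer. Since $\pi^-$ does not depend on $s$, we have
\[
\xi(s)=\xi(s^0)+\sum_jf_j(s_j).
\]

Compute $\xi(s)$ in an orthonormal basis adapted to the decomposition of $\mathbb{C}^n\otimes\cK$ into copies of $\mathbb{C}^n\otimes\Omega$ and $\mathbb{C}^n\otimes\cH_i$. The bound on the trace norm allows us to integrate term by term against $\mu_1\times\dots\times\mu_k$. By (\ref{eq:mean}), a basis vector in a copy of $\mathbb{C}^n\otimes\cH_i$ contributes zero. The copies of $\mathbb{C}^n\otimes\Omega$ contribute $k\tau_n(e)-(k-1)\tau_n(e)$. Thus the integral of $\xi$ equals $\tau_n(e)$, and (\ref{eq:index}) follows.

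Wherever $\pi_{j,s}(T)$ is norm continuous, so is $\pi_{j,s}(e)$. There $f_j$ is locally constant by (\ref{eq:ASS}).
\end{proof}

\section{The analysis of spectral gaps}\label{sec:gaps}

Let $T\in M_n(\cM)$ be selfadjoint. For real $t\notin\sigma(T)$, let $e_t$ be the spectral projection of $T$ for $(-\infty,t)$, and call $\tau_n(e_t)$ the label of $t$. Since $\tau_n$ is faithful, distinct components of $\mathbb{R}\setminus\sigma(T)$ have distinct labels. All of these labels except the leftmost lie in $(0,n]$, and this interval contains $n$ points of each class modulo $\mathbb{Z}$. Consequently,
\begin{equation}\label{eq:count}
\nn(T)\le n\cdot\#\{\text{labels modulo }\mathbb{Z}\}.
\end{equation}

\begin{prop}\label{prop:labels}
Let $T$ be selfadjoint and tame. Assume that each $Y_j$ is a finite disjoint union of connected sets $Y_{j,1},Y_{j,2},\dots$, on each of which $\pi_{j,s}(T)$ is norm continuous. Assume also that $\rank(\pi_{j,s}(T)-\pi_{j,s'}(T))\le N$ for all $j$ and all $s,s'\in Y_j$. Then every label is congruent modulo $\mathbb{Z}$ to a number
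\[
\sum_{j=1}^k\sum_{i\ge2}c_{j,i}\,\mu_j(Y_{j,i}),\qquad c_{j,i}\in\mathbb{Z},\quad|c_{j,i}|\le N.
\]
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:index} to $e_t$, with $s_j^0\in Y_{j,1}$. The function $f_j$ takes a constant value $c_{j,i}$ on $Y_{j,i}$, and $c_{j,1}=0$. To bound these values, put
\[
A=\pi_{j,s}(T)-t,\qquad A'=\pi_{j,s_j^0}(T)-t.
\]
Both operators are invertible, and their negative spectral projections are $E=\pi_{j,s}(e_t)$ and $E'=\pi_{j,s_j^0}(e_t)$. A nonzero vector $\zeta\in\ran E\cap\ker E'$ satisfies $\langle A\zeta,\zeta\rangle<0<\langle A'\zeta,\zeta\rangle$. Hence $A-A'$ is injective on this subspace, whose dimension is therefore at most $N$. The same holds for $\ker E\cap\ran E'$, and (\ref{eq:ASS}) gives $|f_j(s)|\le N$.
\end{proof}

Choose masses $\alpha_1,\dots,\alpha_\rho$ such that $1,\alpha_1,\dots,\alpha_\rho$ is a basis of the rational span of all the masses, and write $\alpha=(\alpha_1,\dots,\alpha_\rho)$.

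\begin{thm}\label{thm:upper}
Let $T\in M_n(\cA)$ be selfadjoint and rational, of size at most $N$, where $N\ge1$. Then
\[
\nn(T)\le n(2N+1)^r\quad\text{and}\quad\nn(T)\le CnN^\rho,
\]
where $r=\sum_j(n_j-1)$ and $C$ depends only on the masses.
\end{thm}

\begin{proof}
By Lemma \ref{lem:tame}, Proposition \ref{prop:labels} applies with $Y_{j,i}=X_{j,i}$. There are $(2N+1)^r$ choices for the coefficients, so (\ref{eq:count}) gives the first estimate.

Choose a positive integer $D$ such that every $Dm_{j,i}$ lies in $\mathbb{Z}+\sum_l\mathbb{Z}\alpha_l$. Each label is then congruent to $(c_0+c\cdot\alpha)/D$, where $c_0\in\{0,\dots,D-1\}$, $c\in\mathbb{Z}^\rho$, and $\|c\|_\infty\le C'N$. This gives the second estimate.
\end{proof}

For a pencil, the dependence on the numbers $n_j$ can be made polynomial. The case $n=1$ of the following result implies the estimate $\nn(x_1+x_2)<2n_1n_2$ of \cite{MS,BBH}.

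\begin{prop}\label{prop:pencil}
Assume that the $x_j$ are selfadjoint, and let $\Lambda=b_0\otimes1+\sum_jb_j\otimes x_j$ with Hermitian $b_j\in M_n(\mathbb{C})$. Then
\[
\nn(\Lambda)\le n\prod_{j=1}^k(2n_j-1)^{\rank b_j},
\]
and $2n_j-1$ can be replaced by $n_j$ whenever $b_j$ is semidefinite.
\end{prop}

\begin{proof}
Fix $j$ and a real $t\notin\sigma(\Lambda)$, and take $s^0=s_j^0=\min X_j$. For $s\in\mathbb{R}$ set
\[
\Lambda_s=\pi_{j,s^0}(\Lambda)+(s-s^0)\,b_j\otimes P_\Omega.
\]
This equals $\pi_{j,s}(\Lambda)$ when $s\in X_j$. The operator $\Lambda_s-t$ is Fredholm. For $s\ne s^0$, its kernel is the eigenspace of $(\Lambda_{s^0}-t)^{-1}(b_j\otimes P_\Omega)$ for the eigenvalue $1/(s^0-s)$. The dimensions of these kernels therefore add up to at most $\rank b_j$.

Extend $f_j$ to all $s$ for which the kernel is zero, using the spectral projections of $\Lambda_s$ below $t$. This function is locally constant. At an excluded point it jumps by at most the dimension of the kernel, because only that many eigenvalues can cross $t$ there. If $b_j$ is semidefinite, then $\Lambda_s$ is monotone in $s$, and the sign of the jumps is fixed by (\ref{eq:ASS}).

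Thus $f_j|X_j$ is a sum of $\rank b_j$ terms, each of which is zero or a step of height $\pm1$ at one of the $n_j-1$ bounded gaps of $X_j$. Now apply (\ref{eq:index}) and (\ref{eq:count}).
\end{proof}

\section{Projections with prescribed trace}\label{sec:proj}

In this section and the next, we assume that $\mu_1$ and $\mu_2$ have no atoms, and that one of the following conditions holds:
\begin{enumerate}
\item[(a)] each $X_j$ is connected or finite;
\item[(b)] for some $\kappa>0$ we have $\dist(c\cdot\alpha,\mathbb{Z})\ge\kappa^{-1}\|c\|_\infty^{-\kappa}$ for all nonzero $c\in\mathbb{Z}^\rho$.
\end{enumerate}
Condition (b) holds for Lebesgue almost every choice of masses, and also when the masses are algebraic. The letter $C$ denotes constants that depend only on $\mu_1,\dots,\mu_k$.

We first produce many free copies of the variables at small cost. The next lemma is a variant of the Hobby--Rice theorem \cite{HR}, and the one after it follows an idea of Avitzour \cite{Avi}.

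\begin{lem}\label{lem:unitaries}
There are rational unitaries $v_0,v_1\in C^*(1,x_1)$ and $w\in C^*(1,x_2)$ such that $\tau(v_0)=\tau(v_1)=\tau(v_0^*v_1)=\tau(w)=0$.
\end{lem}

\begin{proof}
Let $j\in\{1,2\}$ and $h_1,h_2\in L^\infty(\mu_j)$. For a nonzero complex polynomial $q$ of degree at most $2$, set $u_q(s)=q(s)/\overline{q(s)}$, where $s\in\mathbb{R}$ or $s\in\mathbb{T}$ as appropriate. This is the restriction of a rational function. It has modulus one, so it has no poles on $\mathbb{R}$ or $\mathbb{T}$ after cancellation. Hence $u_q(x_j)$ is a rational unitary.

Since $\mu_j$ has no atoms, dominated convergence shows that
\[
\Phi(q)=\Bigl(\int u_q\overline{h_1}\,d\mu_j,\ \int u_q\overline{h_2}\,d\mu_j\Bigr)
\]
is continuous on the unit sphere of $\mathbb{C}^3$. Moreover, $\Phi(\lambda q)=\lambda^2\Phi(q)$ for $|\lambda|=1$. Thus $\Phi$ is a section of the bundle $\mathcal{O}(2)\oplus\mathcal{O}(2)$ over $\mathbb{CP}^2$. This bundle has Euler number $4$, so $\Phi$ has a zero. We can therefore choose $v_0$ and $w$ orthogonal to $1$, and then $v_1$ orthogonal to $1$ and $v_0$.
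\end{proof}

\begin{lem}\label{lem:copies}
Given $M\ge2$ and $j_1,\dots,j_M\in\{1,\dots,k\}$, there are unitaries $g_a$ of size at most $C\log M$ such that the algebras $g_aC^*(1,x_{j_a})g_a^*$, $a=1,\dots,M$, are free.
\end{lem}

\begin{proof}
Assign to the indices $a$ distinct binary strings $(\varepsilon_1,\dots,\varepsilon_h)$ of length $h=\lceil\log_2M\rceil$. Let $g_a=v_{\varepsilon_1}w\cdots v_{\varepsilon_h}w$, followed by one more factor $v_0$ if $j_a=2$. If $a\ne b$, cancel the common prefix in $g_a^*g_b$ and regard $v_0^*v_1$ or $v_1^*v_0$ as a single factor. What remains is an alternating product of centered elements. Its first factor comes from a variable other than $x_{j_a}$, and its last factor from a variable other than $x_{j_b}$. It follows that an alternating product of centered elements of the conjugated algebras is an alternating product of centered elements of the original ones. Its trace is therefore zero.
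\end{proof}

We recall two classical computations. Let $e$ and $f$ be free projections with traces $0<\beta\le\gamma$, where $\beta+\gamma\le1$. The spectrum of $efe$ in $e\cM e$ is the interval with endpoints
\begin{equation}\label{eq:two}
\bigl(\sqrt{\gamma(1-\beta)}\pm\sqrt{\beta(1-\gamma)}\bigr)^2;
\end{equation}
see \cite{VDN}. Next, consider the sum of $K\ge2$ free projections of trace $\beta<1/K$. It has a kernel of trace $1-K\beta$, and the rest of its spectrum is the interval with endpoints
\begin{equation}\label{eq:binomial}
\bigl(\sqrt{1-\beta}\pm\sqrt{(K-1)\beta}\bigr)^2.
\end{equation}
This follows from (\ref{eq:two}) with $\gamma=1/K$, because a free convolution power is a rescaled free compression \cite{NS}.

To approximate projections, we say that a positive invertible element $a$ is an \emph{$\eta$-model} of a projection $e$ if
\[
ea^{-1}e\le\eta\quad\text{and}\quad(1-e)a(1-e)\le\eta.
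\]
The first inequality is equivalent to $e\le\eta a$. Also, $a$ is an $\eta$-model of $e$ exactly when $a^{-1}$ is an $\eta$-model of $1-e$. Joins and meets will be modelled by series and parallel addition \cite{AD}. These operations use each argument only once, which keeps the size small.

\begin{lem}\label{lem:models}
Let $a$ and $b$ be $\eta$-models of free projections $e$ and $f$, and let $0<\delta\le1$.
\begin{enumerate}
\item We have $\|1-(1+a)^{-1}-e\|\le\sqrt\eta$.
\item If $\tau(e)+\tau(f)\le1-\delta$, then $e\vee f$ has trace $\tau(e)+\tau(f)$, and $a+b$ is a $2\eta/\delta^2$-model of it.
\item If $\tau(e)+\tau(f)\ge1+\delta$, then $e\wedge f$ has trace $\tau(e)+\tau(f)-1$, and $(a^{-1}+b^{-1})^{-1}$ is a $2\eta/\delta^2$-model of it.
\end{enumerate}
In (2) and (3), the new projection belongs to $C^*(1,e,f)$.
\end{lem}

\begin{proof}
For (1), put $y=a^{1/2}(1+a)^{-1}$, so that $\|y\|\le1/2$. Then
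\[
1-(1+a)^{-1}-e=y\,a^{1/2}(1-e)-y\,a^{-1/2}e,
\]
and both $a^{1/2}(1-e)$ and $a^{-1/2}e$ have norm at most $\sqrt\eta$.

For (2), write $\tau(e)=\sin^2A$ and $\tau(f)=\sin^2B$ with $A,B\ge0$ and $A+B<\pi/2$. By (\ref{eq:two}), $\|ef\|\le\sin(A+B)$. We also have
\[
\delta\le1-\tau(e)-\tau(f)=\cos(A+B)\cos(A-B)\le\cos(A+B).
\]
Therefore $1-\|ef\|\ge\delta^2/2$. The row $Z=(e,f)$ satisfies $Z^*Z\ge(1-\|ef\|)(e\oplus f)$ and $ZZ^*=e+f$. Hence $\tau(e\vee f)=\tau(e)+\tau(f)$ and $e+f\ge(\delta^2/2)(e\vee f)$. In particular, $e\vee f\in C^*(e,f)$ and
\[
e\vee f\le(2\eta/\delta^2)(a+b).
\]
The compression of $a+b$ by $1-e\vee f$ is at most $2\eta$, which proves (2). Part (3) is (2) applied to $1-e$ and $1-f$.
\end{proof}

When $\rho\ge1$ and $Q\ge1$ is an integer, set
\[
B_Q=\{c\in\mathbb{Z}^\rho:\|c\|_\infty\le Q\},\qquad
\delta_Q=\min\{\dist(c\cdot\alpha,\mathbb{Z}):c\in B_Q,\ c\ne0\}>0.
\]

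\begin{prop}\label{prop:proj}
Let $N\ge2$, $1\le Q,K,L\le N$, and $0<\varepsilon<1$. Let $\beta_1,\dots,\beta_L$ be fractional parts of numbers $c\cdot\alpha$ with $0\ne c\in B_Q$. There exist projections $e_1,\dots,e_L\in\cA$, rational elements $\tilde e_1,\dots,\tilde e_L$, and unitaries $w_1,\dots,w_K$ of size at most $C\log N$ such that:
\begin{enumerate}
\item $\tau(e_\ell)=\beta_\ell$ and $\|\tilde e_\ell-e_\ell\|\le\varepsilon$;
\item if $\cB=C^*(1,e_1,\dots,e_L)$, then $\cB,w_1\cB w_1^*,\dots,w_K\cB w_K^*$ are free;
\item the size of $\tilde e_\ell$ is at most $CQ\log N$ under condition \emph{(a)}, and at most $CQ(\log^2N+\log(1/\varepsilon))$ under condition \emph{(b)}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p_l$ be the spectral projection of trace $\alpha_l$ that corresponds to a component $X_{j,i}$. We first construct $\eta$-models of $p_l$, for $0<\eta<1/2$. Under (a), the set $X_j$ is finite, since $\alpha_l\ne1$. Then $p_l$ is a polynomial in $x_j$, and $\eta^{-1}p_l+\eta(1-p_l)$ is an $\eta$-model of size at most $C$. In general, the Weierstrass theorem gives a polynomial $g$ in $s$ and $\bar s$ that is positive on $X_j$, at least $2$ on $X_{j,i}$, and at most $1/2$ on $X_j\setminus X_{j,i}$. A suitable power of $g(x_j)$ is an $\eta$-model of size at most $C\log(1/\eta)$. Inversion gives models of $1-p_l$.

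Let $\beta_\ell$ be the fractional part of $c\cdot\alpha$. For each $l$, take $|c_l|$ copies of $p_l$ if $c_l>0$, and $|c_l|$ copies of $1-p_l$ if $c_l<0$. Do this for every $\ell$, and take also $K$ copies $w_1,\dots,w_K$ of the unitary $w$. Lemma \ref{lem:copies}, with $M\le\rho N^2+N$, makes all of these copies free. The conjugations add at most $C\log N$ to each size.

For fixed $\ell$, place the copies at the leaves of a binary tree of depth $h\le\lceil\log_2(\rho Q)\rceil$. The sum of the traces over any nonempty set of leaves is congruent to $c'\cdot\alpha$ for some nonzero $c'\in B_Q$. It is therefore at distance at least $\delta_Q$ from $\mathbb{Z}$. The projections at the two children of a node are built from disjoint sets of leaves, so they are free. We can thus combine them, and their models, by part (2) or part (3) of Lemma \ref{lem:models}.

At the root we obtain a projection $e_\ell$ of trace $\beta_\ell$, together with an $\eta(2/\delta_Q^2)^h$-model $a_\ell$. Choose $\eta=\frac13\varepsilon^2(\delta_Q^2/2)^h$ and put $\tilde e_\ell=1-(1+a_\ell)^{-1}$. Then (1) holds. By Lemma \ref{lem:size}, the size of $a_\ell$ is at most the total size of the leaves plus $3$ for each node. Under (b) we have $\log(1/\delta_Q)\le C\log N$, and (3) follows in both cases. Finally, (2) holds because $\cB,w_1,\dots,w_K$ are $*$-free and $\tau(w_a)=0$.
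\end{proof}

\section{Operators with many gaps}\label{sec:many}

We need a long sequence of traces that decreases at a prescribed rate. No Diophantine condition is required for this.

\begin{lem}\label{lem:scales}
Let $\rho\ge1$, let $Q\ge1$ and $K\ge2$ be integers, and set $\Gamma=2^{\rho+1}\cdot100K$. Let $L\ge0$ be the least integer with $\Gamma^{L+1}\ge Q^\rho$. There are fractional parts $\beta_1,\dots,\beta_L$ of numbers $c\cdot\alpha$, $0\ne c\in B_Q$, such that, with $\beta_0=1$,
\[
\beta_\ell\le\frac{\beta_{\ell-1}}{100K},\qquad\ell=1,\dots,L.
\]
\end{lem}

\begin{proof}
Let $\nu(y)$ be the number of $c\in B_Q$ with $\dist(c\cdot\alpha,\mathbb{Z})\le y$. Cover $B_Q$ by its $2^\rho$ orthants, and cover $[-100Ky,100Ky]$ by $200K$ intervals of length $y$. Consider the vectors $c$ in one orthant for which $c\cdot\alpha$ lies in one of these intervals modulo $\mathbb{Z}$. Subtracting one such vector from all of them gives vectors counted by $\nu(y)$. Hence
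\[
\nu(100Ky)\le\Gamma\nu(y).
\]

Given $\beta_{\ell-1}$, let $\beta_\ell$ be the largest nonzero value of $\dist(c\cdot\alpha,\mathbb{Z})$, $c\in B_Q$, that does not exceed $\beta_{\ell-1}/(100K)$. Since $B_Q=-B_Q$, this is a fractional part of the required form. We have $\nu(\beta_{\ell-1})\le\Gamma\nu(\beta_\ell)$. The process stops at the first index $l$ with $\nu(\beta_l/(100K))=1$. At that point $(2Q+1)^\rho=\nu(1)\le\Gamma^{l+1}$, so $l\ge L$.
\end{proof}

Let $\Sigma_K$ be the scalar $K\times K$ matrix with ones just below the diagonal and zeros elsewhere. For a unitary $U$ in a corner $e\cA e$, let $Z_K(U)$ be the matrix obtained from $\Sigma_K\otimes e$ by placing $U$ in position $(1,K)$. Then $Z_K(U)^K=1_K\otimes U$. Moreover, $Z_K(U)$ is unitarily equivalent to its multiples by $K$th roots of unity. Its spectrum in $M_K(e\cA e)$ therefore consists of all $K$th roots of the points in the spectrum of $U$.

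\begin{thm}\label{thm:lower}
Assume that $\mu_1$ and $\mu_2$ have no atoms, and that \emph{(a)} or \emph{(b)} holds. The following are true for all sufficiently large $N$.
\begin{enumerate}
\item For every $n$ with $1\le n\le N/4$, there is a selfadjoint $T\in M_n(\cA)$ of size at most $N$ such that $\nn(T)\ge nN^\rho e^{-C\sqrt{\log N}}$.
\item There is a selfadjoint pencil $\Lambda$ of dimension at most $N$ such that $\nn(\Lambda)\ge N^{\rho+1}e^{-C\sqrt{\log N}}$.
\end{enumerate}
\end{thm}

\begin{proof}
Constant diagonal matrices suffice when $\rho=0$, so let $\rho\ge1$. Set
\[
K=\lceil e^{\sqrt{\log N}}\rceil,\quad Q=\lfloor N/K^2\rfloor,\quad\theta=N^{-2\rho-3},\quad\varepsilon=\theta\sqrt{\delta_Q/K}.
\]
Take $L$ and $\beta_\ell$ from Lemma \ref{lem:scales}. For large $N$ we have $\Gamma^L<Q^\rho\le\Gamma^{L+1}$, and hence
\begin{equation}\label{eq:KL}
L\le\rho\sqrt{\log N},\qquad N^\rho e^{-C\sqrt{\log N}}\le K^L\le N^\rho.
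\end{equation}
Take $e_\ell,\tilde e_\ell,w_a$ from Proposition \ref{prop:proj}, and put $e_0=\tilde e_0=1$. Under either (a) or (b), we have $\size(\tilde e_\ell)\le CQ\log^2N$.

\emph{Step 1: $K$ orthogonal copies of $e_\ell$ under $e_{\ell-1}$.} For $1\le\ell\le L$, put $E_\ell=1_K\otimes e_\ell$ and consider the rows
\[
W_\ell=(w_1e_\ell,\dots,w_Ke_\ell),\qquad Y_\ell=\beta_{\ell-1}^{-1/2}e_{\ell-1}W_\ell.
\]
The operator $W_\ell W_\ell^*$ is a sum of $K$ free projections of trace $\beta_\ell$, and $K\beta_\ell\le1/100$. Its range projection $q$ has trace $K\beta_\ell=\tau_K(E_\ell)$, so $W_\ell$ is injective on the range of $E_\ell$. By (\ref{eq:binomial}), it multiplies the norms of vectors in that range by factors in $[0.89,1.1]$.

The projection $q$ is free from $e_{\ell-1}$, and $\tau(q)\le\beta_{\ell-1}/100$. By (\ref{eq:two}), the operator $\beta_{\ell-1}^{-1/2}e_{\ell-1}$ also multiplies norms on the range of $q$ by factors in $[0.89,1.1]$. (This is trivial for $\ell=1$.) Since $0.89^4>1/2$ and $1.1^4<3/2$, we obtain
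\[
\|Y_\ell^*Y_\ell-E_\ell\|\le\tfrac12.
\]
With $g(z)=(1+z)^{-1/2}$, the row
\[
V_\ell=Y_\ell\,g(Y_\ell^*Y_\ell-E_\ell)=(V_{\ell,1},\dots,V_{\ell,K})
\]
therefore satisfies $V_\ell^*V_\ell=E_\ell$ and $V_\ell V_\ell^*\le e_{\ell-1}$.

\emph{Step 2: a unitary of large order.} Define unitaries $U_\ell\in e_\ell\cA e_\ell$ by $U_L=e_L$ and
\begin{equation}\label{eq:tower}
\begin{split}
U_{\ell-1}&=e_{\ell-1}-V_\ell V_\ell^*+V_\ell Z_K(U_\ell)V_\ell^*\\
&=e_{\ell-1}+V_\ell(\Sigma_K-1_K)V_\ell^*+V_{\ell,1}U_\ell V_{\ell,K}^*.
\end{split}
\end{equation}
By downward induction, the spectrum of $U_\ell$ in $e_\ell\cA e_\ell$ is the set of all roots of unity of order dividing $K^{L-\ell}$. Put $D=nK^L$, so that $D\le N^{\rho+1}$. The spectrum of $U=Z_n(U_0)\in M_n(\cA)$ is the set of all $D$th roots of unity. The spectrum of $U+U^*$ thus consists of the numbers $2\cos(2\pi i/D)$. There are at least $D/2$ distinct such numbers, and their mutual distances are at least $4\sin^2(\pi/D)\ge16/D^2$.

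\emph{Step 3: rational approximation.} Define $\tilde E_\ell$, $\tilde Y_\ell$, $\tilde V_\ell$, and $\tilde U_\ell$ by the same formulas, using the second line of (\ref{eq:tower}), with two changes. Replace each $e_\ell$ by $\tilde e_\ell$, and replace $g$ by its Taylor polynomial of degree $m=\lceil\log_2(1/\theta)\rceil$.

Since $\beta_{\ell-1}\ge\delta_Q$, we have $\|\tilde Y_\ell-Y_\ell\|\le3\varepsilon\sqrt{K/\delta_Q}=3\theta$. The Taylor coefficients of $g$ have modulus at most one. Its Taylor polynomials are therefore uniformly Lipschitz on operators of norm at most $3/4$, and the truncation error is at most $2^{-m}$ on operators of norm at most $1/2$. Hence $\|\tilde V_\ell-V_\ell\|\le C\theta$, and (\ref{eq:tower}) gives
\[
\|\tilde U_{\ell-1}-U_{\ell-1}\|\le C\theta+2\|\tilde U_\ell-U_\ell\|.
\]
Let $\tilde U$ be obtained from $\Sigma_n\otimes1$ by placing $\tilde U_0$ in position $(1,n)$, and set $T=\tilde U+\tilde U^*$. For large $N$, (\ref{eq:KL}) gives
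\[
\|T-(U+U^*)\|\le C2^L\theta<4/D^2.
\]
The spectra of two selfadjoint operators are at Hausdorff distance at most the norm of their difference. Therefore $\nn(T)\ge D/2$.

We now count sizes by Lemma \ref{lem:size}. Both $\tilde Y_\ell$ and $\tilde E_\ell$ have size at most $CKQ\log^2N$. By Horner's rule, $\tilde V_\ell$ has size at most $CmKQ\log^2N$. Since $U_\ell$ occurs only once in the second line of (\ref{eq:tower}), we obtain
\[
\size(\tilde U_0)\le CLmKQ\log^2N\le C\frac{N\log^4N}{K}=o(N).
\]
Thus $\size(\tilde U)\le n+o(N)$ and $\size(T)\le2n+o(N)\le N$. Together with (\ref{eq:KL}), this proves (1).

\emph{Step 4: passing to a pencil.} Take $n=\lfloor N/4\rfloor$, and write $\tilde U=F_0\Lambda_0^{-1}G_0$ with $\Lambda_0$ of dimension at most $n+o(N)$. Then $T=F\Theta^{-1}F^*$, where
\[
F=(F_0,G_0^*),\qquad\Theta=\begin{pmatrix}0&\Lambda_0^*\\\Lambda_0&0\end{pmatrix}.
\]
For $y>0$, the selfadjoint pencil
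\[
\Lambda^{(y)}=\begin{pmatrix}0&yF\\yF^*&-y^2\Theta\end{pmatrix}
\]
has dimension at most $3n+o(N)\le N$. The Schur complement of the lower right block in $\Lambda^{(y)}-z$ is $F(\Theta+z/y^2)^{-1}F^*-z$. It tends to $T-z$ as $y\to+\infty$, uniformly for bounded $z$.

Consider the disjoint circles of radius $6/D^2$ centered at the points of $\sigma(U+U^*)$. Each avoids $\sigma(T)$ and encloses a part of it. For large $y$, these circles also avoid $\sigma(\Lambda^{(y)})$. The upper left corners of the Riesz projections of $\Lambda^{(y)}$ converge to the nonzero Riesz projections of $T$. Each circle thus encloses a part of $\sigma(\Lambda^{(y)})$, and $\nn(\Lambda^{(y)})\ge D/2$. This proves (2).
\end{proof}

\begin{rem}
Under the hypotheses of Theorem \ref{thm:lower}, let $\nn_N$ be the maximum of $\nn(\Lambda)$ over selfadjoint pencils of dimension at most $N$. Lemma \ref{lem:size}(4) and Theorems \ref{thm:upper} and \ref{thm:lower} give
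\[
\lim_{N\to\infty}\frac{\log\nn_N}{\log N}=\rho+1.
\]
Since $\rho=r$ for almost every choice of masses, the exponent $r$ in Theorem \ref{thm:upper} cannot be lowered for any $n_1,\dots,n_k$.

We do not know whether the factor $e^{-C\sqrt{\log N}}$, or the alternative between (a) and (b), can be removed. Nor have we found the true growth for scalar polynomials as a function of the degree alone. For fixed distributions, Theorem \ref{thm:upper} gives a bound that is exponential in the degree, and a much smaller bound may hold.
\end{rem}

\section{Unbounded variables}\label{sec:unbounded}

In this section the $x_j$ are selfadjoint operators affiliated with $\cM$, and polynomials are evaluated in the algebra of affiliated operators. The definitions in Section \ref{sec:index} and Propositions \ref{prop:index} and \ref{prop:labels} do not use the boundedness of the $x_j$. Formula (\ref{eq:fibers}) holds for bounded functions $\phi(x_j)$, with $\phi(s)$ in place of $s$.

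\begin{thm}\label{thm:unbounded}
Let $x_1,\dots,x_k$ be free selfadjoint variables whose distributions have supports with finitely many components. Let $T$ be a selfadjoint polynomial in these variables, with matrix coefficients. Then $\sigma(T)$ has finitely many components.
\end{thm}

\begin{proof}
We may assume that $\sigma(T)\ne\mathbb{R}$ and, after a translation, that $0\notin\sigma(T)$. Let $T_m$ be the same polynomial evaluated at the variables $\phi_m(x_j)$, where $\phi_m(s)=\max\{-m,\min\{s,m\}\}$. Set $R_m=(i-T_m)^{-1}$ and $R=(i-T)^{-1}$.

The trace of the range projection of $T_m-T$ tends to zero, so $R_m\to R$ strongly. After passing to a subsequence, $\pi_{j,s}(R_m)\to\pi_{j,s}(R)$ strongly for every $j$ and almost every $s$. By (\ref{eq:rules}) and the proof of Lemma \ref{lem:tame}, $\rank\Delta_s(R_m)$ is bounded independently of $m$ and $s$. Rank is lower semicontinuous under strong limits, so $R$ is tame.

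Fix $j$. For $|s|\le m$, (\ref{eq:fibers}) shows that $\pi_{j,s}(T_m)$ is a polynomial in $s$ with selfadjoint coefficients. Its degree is bounded independently of $m$. So is the dimension of the space spanned by the ranges of its nonconstant coefficients. Cramer's rule then gives
\[
\pi_{j,s}(R_m)=A_m(s)/q_m(s),\qquad|s|\le m,
\]
where $A_m$ is an operator polynomial and $q_m$ is a nonzero scalar polynomial. Their degrees are bounded independently of $m$, and $\|A_m(s)\|\le|q_m(s)|$ on $\mathbb{R}$.

Normalize $q_m$ so that its largest coefficient has modulus one. The coefficients of $A_m$ are then bounded. Along a further subsequence, $q_m\to q\ne0$ and the coefficients of $A_m$ converge weakly to those of a polynomial $A$. Hence $\pi_{j,s}(R)=A(s)/q(s)$ for almost every $s$ with $q(s)\ne0$.

Remove the zeros of $q$ from $X_j$, and put back, as one-point pieces, those that are atoms of $\mu_j$. We obtain a set $Y_j$ of full measure, divided into finitely many intervals and atoms. On each piece the fibers of $R$ have a norm continuous version. Every set of full measure is dense in each piece. By continuity, the two properties in the definition of tameness therefore hold for all points of the sets $Y_j$.

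The operator $iR-1$ is invertible, and $S=T^{-1}=R(iR-1)^{-1}$ is bounded and selfadjoint. By (\ref{eq:rules}), $S$ is tame, and its fibers are continuous on each piece. The ranks of the differences $\pi_{j,s}(S)-\pi_{j,s'}(S)$ are at most $2\sup_s\rank\Delta_s(S)$. Proposition \ref{prop:labels} and (\ref{eq:count}) show that $\sigma(S)$ has finitely many components. The same is then true of $\sigma(T)=\{1/t:t\in\sigma(S),\ t\ne0\}$.
\end{proof}

\section{Free convolution on the unit circle}\label{sec:circle}

We end with the problem posed at the end of \cite{BBH}. In this case the perturbations in Section \ref{sec:index} have rank one.

\begin{thm}\label{thm:circle}
Let $\mu_1$ and $\mu_2$ be probability measures on $\mathbb{T}$ whose supports have $n_1$ and $n_2$ components. Then the support of $\mu_1\boxtimes\mu_2$ has at most $n_1n_2$ components.
\end{thm}

\begin{proof}
Let $x_1,x_2$ be free unitaries with these distributions, and set $T=x_1x_2$. Formula (\ref{eq:fibers}) defines a unitary $W_{j,s}=\pi_{j,s}(x_1)\pi_{j,s}(x_2)$ for every $s\in\mathbb{T}$, and $W_{j,s}=\pi_{j,s}(T)$ for $s\in X_j$. Fix $s^0\in X_1$ and write $W=W_{1,s^0}$. Then
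\[
W_{1,s}=\bigl(1+(s/s^0-1)P_\Omega\bigr)W.
\]
For $\zeta\in\mathbb{T}\setminus\sigma(T)$, it follows that $W_{1,s}-\zeta$ fails to be invertible exactly when
\[
1+(s/s^0-1)h=0,\qquad\text{where }h=\langle W(W-\zeta)^{-1}\Omega,\Omega\rangle.
\]
Since $W$ is unitary and $|\zeta|=1$, we have $\Re h=1/2$. The equation therefore has the unique solution $\omega_1(\zeta)=-s^0\bar h/h\in\mathbb{T}$. This point lies outside $X_1$, because $\sigma(W_{1,s})\subset\sigma(T)$ for $s\in X_1$. The same argument, with the rank one factor on the right, defines $\omega_2(\zeta)\in\mathbb{T}\setminus X_2$.

Let $\zeta\ne\zeta'$ be two points of $\mathbb{T}\setminus\sigma(T)$. Assume that, for both $j=1$ and $j=2$, the points $\omega_j(\zeta)$ and $\omega_j(\zeta')$ lie in the same component $J_j$ of $\mathbb{T}\setminus X_j$. Let $e$ be the spectral projection of $T$ for an arc with endpoints $\zeta$ and $\zeta'$. As $s$ ranges over the connected set $\mathbb{T}\setminus J_j\supset X_j$, the spectral projections of $W_{j,s}$ for this arc are norm continuous and have trace class differences. By (\ref{eq:ASS}), the functions $f_j$ of Proposition \ref{prop:index} vanish, so $\tau(e)$ is an integer. Thus $e$ is $0$ or $1$, and $\zeta$ and $\zeta'$ lie in the same component of $\mathbb{T}\setminus\sigma(T)$.

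Choosing one point in each component of $\mathbb{T}\setminus\sigma(T)$ therefore gives an injection from these components into the pairs $(J_1,J_2)$. There are at most $n_1n_2$ such pairs, and the theorem follows.
\end{proof}

\end{document}
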